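\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\CYB}{\operatorname{CYB}}

\begin{document}
\title{Classification of Lie bialgebras of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a structure theorem for the Drinfeld double of an arbitrary finitely generated complex Lie bialgebra of polynomial growth, and deduce the Belavin--Drinfeld trichotomy from growth. Suppose that the underlying Lie algebra is infinite dimensional, prime, and has no nonzero locally nilpotent ideals. Then either the cobracket becomes triangular in a completion, or the algebra consists of currents on a rational or elliptic curve, with at most one derivation adjoined, and the cobracket comes from an $r$-matrix with a simple pole on the diagonal.

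\smallskip
{\bf Mathematics Subject Classification (2020).} 17B62, 17B65, 17B37.

{\bf Key words:} Lie bialgebras, Drinfeld doubles, growth, loop algebras
\end{abstract}

\section{Introduction}

The ground field is $\C$, and $\g$ denotes a simple finite dimensional Lie algebra. The classical limit of a quantum group is a Lie bialgebra $(L,\delta)$, where $\delta:L\to\Lambda^2L$ (see \cite{DR}). P.~Etingof and D.~Kazhdan \cite{EK} showed that every Lie bialgebra occurs in this way. So to know which quantum groups exist, one must first know which Lie bialgebras exist.

The known classifications start from a given Lie algebra. A.~Belavin and V.~Drinfeld \cite{BD1,BD2} treated $\g$. They also proved that a nondegenerate $\g\otimes\g$-valued solution of the classical Yang--Baxter equation
$$
\CYB(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
$$
with a pole on the diagonal is elliptic, trigonometric or rational. F.~Montaner, A.~Stolin and E.~Zelmanov \cite{MSZ} determined the doubles of $\g[[x]]$ and $\g[x]$. The structures on $\g[[x]]$ with nontrivial double were then classified in \cite{AMSZ}, with the geometric methods of \cite{A}. On several algebras of vector fields all structures are known to be triangular \cite{NT,SS}.

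In this paper the Lie algebra is not given. We say that $L$ has \emph{polynomial growth} if it is finitely generated and has finite Gelfand--Kirillov dimension. We assume no grading, root decomposition or finite dimensional representation. No classification of such Lie algebras is known, even of the simple ones. We show that the cobracket itself produces the current algebras and the curves. There are three steps.

I. In Section 3 we choose a best possible self-dual filtration on the double $D$ of $L$. It plays the part that maximal orders play in \cite{S,MSZ}. We start from a filtration of Weisfeiler type \cite{W} and modify it repeatedly, in the spirit of Langton's semistable reduction \cite{La}.

II. In Theorem \ref{thm:double} we describe $D$ for every Lie bialgebra of polynomial growth. There are finitely many ideals of $D$, each finite dimensional simple or of affine Kac--Moody type, which together with a locally pronilpotent ideal span an ideal $Y$ with $Y^\perp\subseteq Y$. The proof applies the classification of simple graded Lie algebras by V.~Kac and O.~Mathieu \cite{K1,M} to a subquotient of the graded algebra of step I.

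III. In Theorem \ref{thm:prime} we treat prime algebras $L$ without nonzero locally nilpotent ideals. There are three possibilities. The cobracket may be triangular in a completion of $L$. The algebra may be finite dimensional and simple. Otherwise, up to one derivation, $L$ lies in a form of $\g$ over the function field of a projective curve, and $\delta$ is the coboundary of
$$
r=\frac{v(z)\,\Omega}{z_1-z_2}+\text{regular terms},
$$
where $\Omega$ is the Casimir element and $v\neq0$ is a regular vector field on the curve. The three kinds of such vector fields give the rational, trigonometric and elliptic cases.

As in \cite{MSZ,AMSZ}, the triangular structures are not listed.

\section{Doubles of polynomial growth}

Vector spaces carry linear topologies, and \emph{compact} means linearly compact. A \emph{lattice} is a compact open subspace, and a space that has one is \emph{locally compact}. We use the standard facts about such spaces \cite[Ch.~II]{Le}. In particular, any two lattices are commensurable, and a discrete compact space is finite dimensional.

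\begin{definition}
A \emph{metric Lie algebra} is a locally compact space $D$ with a continuous Lie bracket and a continuous symmetric invariant form $(\ |\ )$ that identifies $D$ with its topological dual. For a lattice $M$ put $M^{(1)}=M$ and $M^{(n+1)}=M^{(n)}+[M,M^{(n)}]$; these are lattices. We say that $D$ has \emph{polynomial growth} if $D=\bigcup M^{(n)}$ for some $M$, and $\dim M^{(n)}/M$ is bounded by a polynomial in $n$.
\end{definition}

The same bound then holds, with another polynomial, for every lattice. The map $V\mapsto V^\perp$ is an involution on closed subspaces, and it exchanges open subspaces with compact ones. We put $\omega(x,y,z)=([x,y]|z)$. This form is alternating.

The double of $(L,\delta)$ is $D=L\oplus L^*$, where $L$ is discrete and its full dual $L^*$ is compact. Both summands are isotropic subalgebras, and
$$
(a|f)=f(a),\qquad [a,f]=-f\circ\ad a+(f\otimes1)\delta(a)\qquad(a\in L,\ f\in L^*).
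$$
It is a metric Lie algebra.

\begin{lemma}
If $L$ has polynomial growth, then so does its double.
\end{lemma}

\begin{proof}
Let $V$ be a finite dimensional generating subspace, and let $L_n$ be the span of the brackets of at most $n$ elements of $V$. Choose $k\geq1$ with $\delta(V)\subseteq L_k\otimes L_k$. The cocycle identity gives $\delta(L_n)\subseteq L_{n+k}\otimes L_{n+k}$. The lattice $M=V+L^*$ generates $D$, and by induction $M^{(n)}\subseteq L_{nk}+L^*$.
\end{proof}

\begin{definition}
A \emph{component} of $D$ is a closed ideal $\A=[\A,\A]$ with the following properties. First, $\A\cap\A^\perp=\C c$, where $c$ is central in $D$ and may be zero. Second, the topological algebra $S=\A/\C c$ is a finite dimensional absolutely simple Lie algebra over $\C$ or over $\C((t))$.

A subalgebra of $D$ is \emph{locally pronilpotent} if it lies in the union of an increasing sequence of lattices that are pronilpotent subalgebras.
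\end{definition}

The next two sections prove the following theorem.

\begin{theorem}\label{thm:double}
Let $D$ be a metric Lie algebra of polynomial growth, for example the double of a Lie bialgebra of polynomial growth. Then $D$ has only finitely many components $\A_1,\dots,\A_m$. There is a closed locally pronilpotent ideal $Z$, orthogonal to the components and containing their centres, such that
$$
Y=Z+\A_1+\dots+\A_m
$$
is closed and $Y^\perp\subseteq Y$.
\end{theorem}

\begin{lemma}\label{lem:comp}
Let $\A$ be a component, and let $\rho:D\to\operatorname{Der}S$ be the adjoint action.
\begin{enumerate}[(a)]
\item $\A^\perp$ is both the kernel of $\rho$ and the centralizer of $\A$. It contains all other components.
\item Choose $d$ with $(c|d)=1$, or put $d=0$ if $c=0$. Then $D$ is the topological orthogonal direct sum of $S'=\A\cap d^\perp$ and $D_1=\A^\perp+\C d$. In particular, $c^\perp=\A+\A^\perp$.
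\end{enumerate}
\end{lemma}

\begin{proof}
(a) Invariance gives $[\A^\perp,\A]=0$. If $\rho(x)=0$, then $[x,\A]\subseteq\C c$ is orthogonal to $\A$, so $x\perp[\A,\A]=\A$. Every proper ideal of $\A$ lies in $\C c$. For another component $\A'$ this gives $[\A',\A]\subseteq\A'\cap\A\subseteq\C c$.

(b) Let $\kappa$ be the Killing form of $S$. A nonzero continuous invariant form on $S$ is a multiple of $\kappa$ over $\C$, and is $\operatorname{Res}\kappa(a,b)f\,dt$ with $f\neq0$ over $\C((t))$. So the form identifies $S'\cong S$ with its dual. Hence $D=S'\oplus S'^\perp$, and $S'^\perp=D_1$.
\end{proof}

\section{Self-dual filtrations}

In this section and the next, $D$ is a metric Lie algebra of polynomial growth.

\begin{definition}
Let $\ell$ be rational, let $T>\max(0,\ell)$ be rational or infinite, and put $J=(\ell-T,T)$. A \emph{filtration of level $\ell$ on $J$} is a decreasing family of lattices $F_s$, $s\in J$, with the following properties, where $F_{s+}=\bigcup_{s'>s}F_{s'}$.
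\begin{enumerate}[(F1)]
\item For some $n$, the family is constant on each set $J\cap(\frac jn,\frac{j+1}n]$, $j\in\Z$.
\item $F_s^\perp=F_{(\ell-s)+}$.
\item $\omega(F_p,F_q,F_s)=0$ if $p+q+s>\ell$.
\item Some $F_s$ generates $D$.
\end{enumerate}
A filtration on $\mathbb R$ is \emph{generated above $-R$} if for each $s\leq0$ the space $F_s$ is spanned by Lie monomials in elements $x_i\in F_{s_i}$ with $-R<s_i\leq0$ and $\sum s_i\geq s$. It is \emph{admissible} if this holds for some $R$.
\end{definition}

Given (F2), condition (F3) implies $[F_p,F_q]\subseteq F_{p+q}$ whenever $p,q,p+q\in J$. For $J=\mathbb R$ the converse also holds, and then $\bigcup F_s=D$ and $\bigcap F_s=0$.

\begin{lemma}\label{lem:ext}
A filtration on a bounded interval $J=(\ell-T,T)$ extends to a filtration on $\mathbb R$ that is generated above $\ell-T$.
\end{lemma}

\begin{proof}
For $s\leq0$ define $F_s$ as the span of the monomials just described, with $s_i\in J$. For $s\in J$ this gives the old space, since all partial sums of the $s_i$ lie in $J$.

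Take $n$ as in (F1), with $n\ell,nT\in\Z$. We may assume $s_i\in\frac1n\Z$. By the Leibniz rule, factors of index $0$ can be absorbed into the other factors. So if $\Lambda$ is the largest member of the given family, then
\begin{equation}\label{eq:growth}
F_{-k}\subseteq\Lambda^{(nk)}\qquad(k=1,2,\dots).
\end{equation}
In particular the new spaces are lattices. For $s\geq T$ put $F_s=(F_{(\ell-s)+})^\perp$. Only (F3) needs proof. Let $p+q+s>\ell$.

If two indices are nonpositive, say $p$ and $q$, then $[F_p,F_q]\subseteq F_{p+q}$ by construction, and (F3) follows.

Next let $p\in J$, $p\leq0$ and $q,s>0$. If $q,s\in J$, then (F3) holds by hypothesis. If, say, $q\geq T$, then $p+q>\ell$. We may then replace $s$ by $0$ and use the first case. Thus $[F_p,F_q]\subseteq F_{p+q}$ for all $q$ and all nonpositive $p\in J$. Passing to monomials, we get the same inclusion for all $p\leq0$. So (F3) holds whenever one index is nonpositive.

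Finally let all indices be positive. Either they all lie in $J$, or one of them is at least $T>\ell$. In the second case another index can be replaced by $0$.
\end{proof}

For an admissible filtration put $G=\bigoplus_sG_s$, where $G_s=F_s/F_{s+}$. This is a graded Lie algebra with a nondegenerate invariant form that pairs $G_s$ with $G_{\ell-s}$. The subalgebra $G_{<0}$ is finitely generated. By \eqref{eq:growth} and duality, $\dim G_s$ is bounded by a polynomial in $|s|$.

\begin{lemma}\label{lem:start}
There is an admissible filtration of level $-2$ in which $F_{-1}$ generates $D$.
\end{lemma}

\begin{proof}
Let $M_0$ be a generating lattice and $\Lambda=M_0\cap M_0^\perp$. By continuity, $P=\{x\in\Lambda:[x,\Lambda]\subseteq\Lambda\}$ is an open subalgebra. The lattice $M=P^\perp$ contains $P$ and $M_0$, and $[P,M]\subseteq M$. On the intervals $(-3,-2]$, $(-2,-1]$, $(-1,0]$, $(0,1)$ let $F_s$ be, respectively,
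$$
M^{(2)},\quad M,\quad P,\quad P'=(M^{(2)})^\perp.
$$
Condition (F3) says that $\omega(P,P,M)$, $\omega(M,M,P')$ and $\omega(P,M^{(2)},P')$ vanish, which they do. Now apply Lemma \ref{lem:ext}.
\end{proof}

Write $F'\geq_TF$ if $F'_s\supseteq F_s$ for all $s<T$.

\begin{lemma}\label{lem:max}
Let $F$ be admissible. Suppose that for some $T$ the levels of the admissible filtrations $F'\geq_TF$ are bounded above. Then for every sufficiently large integer $T$ one of these filtrations has the largest level.
\end{lemma}

\begin{proof}
Let $\ell_0$ be the level of $F$ and let $\ell_1$ be an integer upper bound. The bound stays valid when $T$ grows. Take $T>\max(0,\ell_1)$ so large that $F$ is generated above $\ell_1-T$. Put $\Lambda=F_{(\ell_0-T)+}$, so that $\Lambda^\perp=F_T$, and let $m=\dim\Lambda/\Lambda^\perp$.

Consider the set $\mathcal X$ of tuples consisting of a complete flag
$$
\Lambda=\Lambda_1\supset\dots\supset\Lambda_{m+1}=\Lambda^\perp,\qquad\Lambda_i^\perp=\Lambda_{m+2-i},
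$$
and real numbers $\ell,w_1,\dots,w_{m+1}$, subject to the following conditions.
\begin{enumerate}[(a)]
\item $\ell_0\leq\ell\leq\ell_1$, $\ \ell-T\leq w_1\leq\dots\leq w_{m+1}=T$, and $w_i+w_{m+1-i}=\ell$ for $i\leq m$.
\item For all $i,j,k$, either $\omega(\Lambda_i,\Lambda_j,\Lambda_k)=0$, or $w_i+w_j+w_k\leq\ell$, or one of $w_i,w_j,w_k$ equals $\ell-T$.
\item For all $i\leq m$ and $s\in(\ell_0-T,T)$, either $F_s\subseteq\Lambda_{i+1}$ or $w_i\geq s$.
\end{enumerate}
A tuple defines a family on $J=(\ell-T,T)$: put $F'_s=\Lambda_i$, where $i$ is least with $w_i\geq s$. For this family, (a) gives (F2), condition (b) is equivalent to (F3), and (c) is equivalent to $F'_s\supseteq F_s$ on $J$.

Conversely, let $F'\geq_TF$ be admissible of level $\ell\geq\ell_0$. For $s\in J$ we have $F'_s\supseteq\Lambda^\perp$, and hence $F'_s\subseteq\Lambda$ by (F2). Refining these spaces to a complete self-dual flag, we obtain a point of $\mathcal X$. In particular $\mathcal X$ is not empty.

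The flags form a complex projective variety, and (a)--(c) are closed conditions. So $\mathcal X$ is compact in the classical topology, and $\ell$ attains its maximum there. Fix the flag of a maximizing point. The permitted $(\ell,w)$ then form a finite union of rational polytopes, so the maximum is attained at a rational point.

Such a point defines a filtration on $J$. Its extension $F'$ from Lemma \ref{lem:ext} is admissible. Since $F$ is generated above $\ell-T$, we have $F'_s\supseteq F_s$ also for $s\leq\ell-T$. Thus $F'\geq_TF$.
\end{proof}

\begin{proposition}\label{prop:alt}
At least one of the following holds.
\begin{enumerate}[(A)]
\item For some admissible filtration, every isotropic graded ideal $I$ of $G$ satisfies $[I^\perp,I^\perp]\not\subseteq I$.
\item $D$ has a closed locally pronilpotent ideal $Z$ with $Z^\perp\subseteq Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
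\emph{Case 1: Lemma \ref{lem:max} applies to some admissible $F^0$.} Let $F\geq_TF^0$ have the largest level $\ell$. We claim that $F$ satisfies (A). Suppose instead that $I\subseteq I^\perp$ is a graded ideal with $[I^\perp,I^\perp]\subseteq I$. By invariance, $[I,I^\perp]=0$.

For $x\neq0$ let $\nu(x)=\max\{s:x\in F_s\}\in\frac1n\Z$, and let $\bar x\in G_{\nu(x)}$ be the image of $x$. Put $u(x)=2$ if $\bar x\in I$, put $u(x)=1$ if $\bar x\in I^\perp\setminus I$, and put $u(x)=0$ otherwise. Let
$$
\nu'(x)=\nu(x)+\frac{u(x)}{4n},\qquad F'_s=\{x:\nu'(x)\geq s\}\cup\{0\}.
$$
These are lattices satisfying (F2) at the level $\ell'=\ell+\frac1{2n}$.

We claim that $\nu'([x,y])\geq\nu'(x)+\nu'(y)$ when $[x,y]\neq0$. If $[\bar x,\bar y]=0$, this follows from $\nu([x,y])\geq\nu(x)+\nu(y)+\frac1n$. Otherwise it follows from $u([x,y])\geq u(x)+u(y)$, which holds by the properties of $I$. So $F'$ is a filtration of level $\ell'$, and $F'_s\supseteq F_s$ for all $s$.

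Choose $T'\geq T$ so large that $F$ is generated above $\ell'-T'$. Restrict $F'$ to $(\ell'-T',T')$ and extend it by Lemma \ref{lem:ext}. The result is an admissible filtration $F''\geq_TF^0$ of level $\ell'>\ell$, a contradiction.

\emph{Case 2: Lemma \ref{lem:max} applies to no admissible filtration.} Then there are admissible filtrations $F^{k+1}\geq_kF^k$, $k\geq1$, whose levels $\ell_k$ tend to infinity. The spaces $F^\infty_s=\bigcup_{k>s}F^k_s$ are open, they exhaust $D$, and $[F^\infty_p,F^\infty_q]\subseteq F^\infty_{p+q}$. Hence $Z=\bigcap_sF^\infty_s$ is a closed ideal. It lies in $\bigcup_{k\geq2}F^k_1$, so it is locally pronilpotent. For any $p,s$ and all large $k$,
$$
(F^\infty_p)^\perp\subseteq F^k_{(\ell_k-p)+}\subseteq F^k_s\subseteq F^\infty_s.
$$
Thus $Z$ contains every $(F^\infty_p)^\perp$. It therefore contains the closure of their sum, which is $Z^\perp$.
\end{proof}

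\section{Classification of doubles}

Assume that (A) holds. We will construct a component of $D$. Multiplying all indices by an integer, we regard $G$ as $\Z$-graded.

Let $I$ be a maximal isotropic graded ideal. As in the finite dimensional theory \cite{MR}, we pass to $I^\perp/I$. It has no nonzero isotropic graded $G$-submodules. Hence each graded submodule is nondegenerate and has an orthogonal complement, and $I^\perp/I$ is a direct sum of graded-simple submodules. These commute with one another, so by (A) one of them is nonabelian. Call it $N$.

Thus $N=[N,N]$ is a minimal graded ideal of $H=G/I$, and it carries a nondegenerate invariant form.

\begin{lemma}\label{lem:rank}
For some $x\in N_0$ the operator $\ad x$ has a nonzero eigenvalue on $N$.
\end{lemma}

\begin{proof}
Suppose not. Then every $x\in N_0$ is nilpotent on each $H_i$. It is therefore nilpotent on each homogeneous part of the module $M=U(H)\otimes_{U(H_{\geq0})}\C$. These parts are finite dimensional and vanish in positive degrees.

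If $N_p\neq0$, then $N=U(H_{<0})N_{\geq p}$ by minimality. Since $H_{<0}$ is finitely generated, $N_{<0}$ is a finitely generated $H_{<0}$-module. So the submodule $NM=U(H)N_{<0}\cdot1$ is finitely generated.

If $NM\neq0$, it has a graded-simple quotient $V$. By Engel's theorem, the space $V'$ of vectors of top degree in $V$ that are killed by $N_0$ is nonzero. It is stable under $H_{\geq0}$. Hence $V=U(H_{<0})V'$ and $NV=U(H_{<0})N_{<0}V'\neq V$. But $N=[N,N]$ gives $N(NM)=NM$, and so $NV=V$. This contradiction shows that $NM=0$, that is, $N_{<0}=0$.

By duality $N$ is now finite dimensional. Both $N_{>0}$ and $N_0$ are nilpotent, so $N$ is solvable. This contradicts $N=[N,N]$.
\end{proof}

The next proof uses ideas of Block \cite{Bl} and Hartley \cite{H}.

\begin{lemma}
The Lie algebra $N$ is graded-simple.
\end{lemma}

\begin{proof}
Take $x$ as in Lemma \ref{lem:rank}. The generalized eigenspaces of $\ad x$ in $H$ with nonzero eigenvalues lie in $N$. The subalgebra they generate is an ideal of $H$, so it equals $N$. Thus no proper ideal of $N$ contains $x$, and by Zorn's lemma $N$ has a maximal graded ideal $J$. We show that $J=0$.

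Let $B$ be a graded ideal of $N$ and let $y\in H$ be homogeneous. Then $B+[y,B]$ is an ideal of $N$, and $\ad y$ induces a surjection of $N$-modules $B\to(B+[y,B])/B$. So the union of the graded ideals of $N$ that are killed by a power of $\ad J$ is $H$-stable. This union contains $J^\perp\neq0$, so it equals $N$. Therefore $J$ is a union of nilpotent graded ideals $B$ of $N$.

For such a $B$, choose $k$ so that all brackets of length $k$ in $B$ vanish. For $b_i\in B$ the Leibniz rule gives
$$
0=(\ad y)^k[b_1,\dots,b_k]\equiv k!\,\bigl[[y,b_1],\dots,[y,b_k]\bigr]\pmod B.
$$
Hence the ideal $B+[y,B]$ is solvable, and it maps to zero in $N/J$. So $J$ is $H$-stable, and $J=0$.
\end{proof}

\begin{theorem}[Mathieu \cite{M}]
Let $N=\bigoplus_{i\in\Z}N_i$ be a nonabelian graded-simple complex Lie algebra with $\dim N_i$ bounded by a polynomial in $|i|$. Then $N$ is a simple finite dimensional algebra, a possibly twisted loop algebra, an algebra of polynomial vector fields of Cartan type, or the Witt algebra $\operatorname{Der}\C[t,t^{-1}]$.
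\end{theorem}

The last two types have no nonzero invariant form. Indeed, an algebra of Cartan type contains a partial derivative whose adjoint action is both surjective and locally nilpotent. In the Witt algebra, invariance gives $(e_n|e_{-n})=-2(e_0|e_0)$ for $n\neq0$, and then $([e_1,e_2]|e_{-3})=(e_1|[e_2,e_{-3}])$ forces $(e_0|e_0)=0$.

If $N$ is a loop algebra, then its grading is a standard one. To see this, note that its centroid $\C[z,z^{-1}]$ is graded, and that the unit $z$ is homogeneous of nonzero degree $m$. So $N$ is the loop algebra of the $\Z/m$-graded simple algebra $N/(z-1)N$, and \cite[Theorems 8.5, 8.6]{K2} apply.

In both remaining cases, then, $N$ is the quotient by the centre of a derived Kac--Moody algebra $\g'(A)$ of finite or affine type. The Chevalley generators have degrees $\deg e_i^\pm=\pm s_i$ with $s_i\geq0$.

The preimage of $N$ in $I^\perp$ is a central extension of $N$. Its derived algebra $\fa$ is a perfect graded ideal of $G$. Since $\g'(A)$ is the universal central extension of $N$ (see \cite{Wi} for the affine case), $\fa$ is a graded central quotient of $\g'(A)$.

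Let $h_i=[e_i^+,e_i^-]\in\fa$. The nonzero weights of the span of the $h_i$ on $\fa$ form a finite root system $\Delta$, possibly nonreduced. Let $\alpha_i\in\Delta$ be the weight of $e_i^+$. In the affine case we recall three facts \cite[Ch.~6]{K2}: every proper subset of the $\alpha_i$ is linearly independent, $(\alpha_i,\alpha_j)\leq0$ for $i\neq j$, and some $\alpha_k$ is a longest element of $\Delta$.

\begin{proposition}\label{prop:lift}
If (A) holds, then $D$ has a component.
\end{proposition}

\begin{proof}
Choose $h$ in the span of the $h_i$ so that $\alpha\mapsto\alpha(h)$ is injective on $\Z\Delta$, and lift it to $x\in F_0$. Since $\fa$ is an ideal, the eigenvalues of $\ad x$ on each $F_p/F_q$ lie in the finite set $\Delta(h)\cup\{0\}$. Taking generalized eigenspaces and passing to the limit, we obtain a grading
$$
D=\bigoplus_{\alpha\in\Delta\cup\{0\}}D^\alpha
$$
compatible with the filtration. Here $G^\alpha\subseteq\fa$ for $\alpha\neq0$, and the form pairs $D^\alpha$ with $D^{-\alpha}$.

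Let $\Sigma$ be a set of nodes for which the $\alpha_i$ are independent. Choose a linear function $\varphi$ with $\varphi(\alpha_i)=s_i$ for $i\in\Sigma$, and put
$$
F^\varphi_s=\bigoplus_\alpha F_{s+\varphi(\alpha)}\cap D^\alpha.
$$
The elements $e_i^\pm$, $i\in\Sigma$, generate a finite dimensional semisimple subalgebra of $F^\varphi_0/F^\varphi_{0+}$. By Whitehead's lemma it lifts through the successive quotients $F^\varphi_0/F^\varphi_s$, and hence to $F^\varphi_0$. The obstruction cocycles have weight zero, so the lift can be chosen to preserve weights. We obtain $\mathfrak{sl}_2$-triples $(E_i^+,H_i,E_i^-)$, $i\in\Sigma$, where $E_i^\pm\in D^{\pm\alpha_i}\cap F_{\pm s_i}$ lifts $e_i^\pm$.

In finite type, apply this to the set of all nodes. In affine type, apply it separately to $\{k\}$ and to its complement, where $\alpha_k$ is longest. We check the relations of $\g'(A)$.

The operators $\ad E_i^\pm$ are nilpotent, so $\ad H_i$ is diagonalizable. It preserves $D^\alpha$, and its only eigenvalue on $G^\alpha$ is $\alpha(h_i)$. Hence it acts on $D^\alpha$ as the scalar $\alpha(h_i)$. This gives all relations of the form $[H_i,\cdot\,]$.

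In affine type, $\alpha_k-\alpha_j$ is longer than $\alpha_k$ for $j\neq k$. It is therefore not a weight, and $[E_k^\pm,E_j^\mp]=0$. The other relations $[E_i^+,E_j^-]=\delta_{ij}H_i$ hold by construction. The Serre relations follow from the representation theory of $\mathfrak{sl}_2$.

These relations define $\g'(A)$ \cite[Theorem 9.11]{K2}, so we get a homomorphism $\g'(A)\to D$. It maps degree $n$ into $F_n$ and induces the projection $\g'(A)\to\fa$, which is injective in nonzero degrees. It therefore extends to the completion of $\g'(A)$ in positive degrees. The image $\A$ is closed, and it is topologically isomorphic to this completion or to its quotient by the centre.

By successive approximation, $\A$ contains $D^\alpha$ for every $\alpha\neq0$. These spaces generate a dense subalgebra of $\A$ and are normalized by $D^0$. So $\A$ is an ideal.

The image $\C c$ of the centre lies in the span of the $H_i$ and kills every $D^\alpha$. Thus $c$ is central in $D$ and orthogonal to $[\A,\A]=\A$. The form on $\A$ is nonzero, so $\A\cap\A^\perp=\C c$. Finally, $\A/\C c$ is either simple finite dimensional or a completed loop algebra. Hence $\A$ is a component.
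\end{proof}

\subsection*{End of the proof of Theorem \ref{thm:double}}

We first bound the number of components. Let $F$ be as in Lemma \ref{lem:start}, let $\A_1,\A_2,\dots$ be distinct components, and put $C_k=\A_1+\dots+\A_k$. Elements of $F_{0+}$ act topologically nilpotently on $S_k$. Some inner derivation of $S_k$ does not: take a nonnilpotent element, multiplied by a negative power of $t$ if necessary.

Suppose that $C_k\cap F_{-2}\subseteq C_{k-1}+F_1$. Then $C_k\cap F_{-2}$ and $C_k\cap F_1$ have the same image under the projection $C_k\to S_k$. This image is stable under $F_{-1}$, so it is an ideal of $S_k$. It acts topologically nilpotently, so it is zero. Hence $\A_k\cap F_{-2}$ is central, and
$$
\A_k\subseteq(\A_k\cap F_{-2})^\perp=\A_k^\perp+F_{0+}.
$$
Then all of $\A_k$ acts topologically nilpotently on $S_k$, a contradiction. So the images of the spaces $C_k\cap F_{-2}$ in $F_{-2}/F_1$ increase strictly, and the number $m$ of components is finite.

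We now use induction on $m$. For $m=0$ the theorem follows from Propositions \ref{prop:alt} and \ref{prop:lift}.

Otherwise apply Lemma \ref{lem:comp} to $\A=\A_1$. The subalgebra $D_1=\A^\perp+\C d$ is metric. It has polynomial growth, because $D_1/\C c\cong D/\A$. Its components are perfect, so they lie in $\A^\perp$, and they are exactly $\A_2,\dots,\A_m$. Let $Z_1$ and $Y_1$ be given by the theorem for $D_1$, and put
$$
Z=(Z_1\cap c^\perp)+\C c.
$$
This is an ideal of $D_1$ that lies in $\A^\perp$, so it is an ideal of $D$. If $Z_1$ lies in the union of the pronilpotent lattices $P_n$ of $D_1$, then $Z$ lies in the union of the pronilpotent lattices $(P_n\cap c^\perp)+\C c+(\A\cap F_1)$ of $D$.

Finally, $Y=S'\oplus\bigl((Y_1\cap c^\perp)+\C c\bigr)$ is closed. With $Y_1^\perp$ computed in $D_1$, we have
$$
Y^\perp=(Y_1^\perp+\C c)\cap c^\perp\subseteq(Y_1\cap c^\perp)+\C c\subseteq Y.
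$$
This proves Theorem \ref{thm:double}. \qed

\section{Classification of prime Lie bialgebras}

A Lie algebra $L\neq0$ is \emph{prime} if no two nonzero ideals commute. For a tensor $r$ we write $a\cdot r$ for the adjoint action of $a$, and $\partial r$ for the map $a\mapsto a\cdot r$. A cobracket is \emph{triangular} if it equals $\partial r$ for some $r\in\Lambda^2L$ with $\CYB(r)=0$.

If $\G$ is a Lie algebra over a field $K\supseteq\C$, then $\G^{[n]}$ denotes the localization of $\G^{\otimes n}$ at the nonzero elements of the domain $K^{\otimes n}$. Unmarked tensor products are over $\C$.

\begin{theorem}\label{thm:prime}
Let $(L,\delta)$ be a Lie bialgebra of polynomial growth. Assume that $L$ is prime and has no nonzero locally nilpotent ideals. Let $D$ be the double and let $Y$ be as in Theorem \ref{thm:double}. Then exactly one of the following holds.
\begin{enumerate}[(i)]
\item $L\cap Y=0$. In this case $L$ is a dense subalgebra of $Q=D/Y$, and $\delta=\partial r$. Here $r\in P\,\widehat\otimes\,P$ for a compact open subalgebra $P$ of $Q$, the tensor $r$ is skew-symmetric, and $\CYB(r)=0$.
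\item $L$ is finite dimensional and simple, and $\delta$ is not triangular.
\item There are a smooth projective curve $X$, a regular vector field $v\neq0$ on $X$, and a finite dimensional absolutely simple Lie algebra $\G$ over $K=\C(X)$, such that
$$
L\subseteq\G+\C d,\qquad K\cdot(L\cap\G)=\G.
$$
Here $d\in L$ is either zero or a derivation of $\G$ inducing $v$ on $K$. Moreover $\delta=\partial r$ for a skew-symmetric solution
$$
r=r_0+d\otimes b-b\otimes d,\qquad r_0\in\G^{[2]},\quad b\in L\cap\G,
$$
of $\CYB(r)=0$. For every $z\in K$, the tensor $(z\otimes1-1\otimes z)r_0$ lies in $\G\otimes\G$, and its image in $\G\otimes_K\G$ is $v(z)\Omega$, where $\Omega$ is the Casimir element of the Killing form.
\end{enumerate}
In case (iii), $L$ has Gelfand--Kirillov dimension $1$. Either $X$ is elliptic, or $X=\mathbb P^1$ and $v$ is proportional to $\frac{d}{dz}$ or $z\frac{d}{dz}$ for a suitable coordinate $z$. If $d=0$, as is the case when $L=[L,L]$, then $r$ is equivalent to an elliptic, trigonometric or rational solution in the sense of Belavin and Drinfeld.
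\end{theorem}

\begin{corollary}
Let $L$ have polynomial growth. Suppose that $L$ is infinite dimensional and simple, or that it is prime, has no nonzero locally nilpotent ideals, and has Gelfand--Kirillov dimension greater than $1$. Then every Lie bialgebra structure on $L$ is of type (i).
\end{corollary}

\begin{proof}
It suffices to see that $L$ is not simple in case (iii). If $d\neq0$, then $L\cap\G$ is a proper nonzero ideal. If $d=0$, evaluation at a general point of $X$ gives a nonzero finite dimensional quotient of $L$.
\end{proof}

We keep the hypotheses of Theorem \ref{thm:prime} until the end of its proof. The intersection of $L$ with a pronilpotent lattice is finite dimensional and nilpotent. So $L\cap Z$ is locally nilpotent, and therefore $L\cap Z=0$.

\begin{lemma}\label{lem:deg}
If $L\cap Y=0$, then the assertions in (i) hold.
\end{lemma}

\begin{proof}
The dual of $Q$ is $I=Y^\perp\subseteq Y$. Since $(L+Y)^\perp=L\cap I=0$, the algebra $L$ is dense in $Q$. Let $P$ be the image of $L^*$. We regard tensors over $Q$ as multilinear forms on $I$.

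Write $\xi=\xi_L+\xi_*$ according to $D=L\oplus L^*$. Since $I$ is isotropic,
$$
r(\xi,\eta)=(\xi_*|\eta_L)=-(\xi_L|\eta_*)
$$
is a skew-symmetric form on $I/(I\cap L^*)=P^*$. Thus $r\in P\,\widehat\otimes\,P$. For $a\in L$, the formula for the bracket of $D$ gives
\begin{align*}
(a\cdot r)(\xi,\eta)&=([a,\xi]_L|\eta_*)+(\xi_L|[a,\eta]_*)\\
&=(\xi_*\otimes\eta_*)\delta(a).
\end{align*}

Up to sign, $\CYB(r)(\xi,\eta,\zeta)$ is the cyclic sum of $\omega(\xi_*,\eta_*,\zeta)$. Since $\xi_*\equiv-\xi_L$ and $\eta_*\equiv-\eta_L$ modulo $Y$,
$$
\omega(\xi_*,\eta_*,\zeta_L)=\omega(\xi_*,\eta_*,\zeta)=\omega(\xi_L,\eta_L,\zeta)=\omega(\xi_L,\eta_L,\zeta_*).
$$
So twice the cyclic sum is the expansion of $\omega(\xi,\eta,\zeta)$, which is zero.
\end{proof}

\begin{lemma}\label{lem:tri}
If $\delta$ is triangular, then $L\cap Y=0$. If $L\cap Y=0$ and $\delta$ is not triangular, then $L$ has an infinite dimensional locally nilpotent subalgebra $B$ such that $\dim([a,B]+B)/B<\infty$ for all $a\in L$.
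\end{lemma}

\begin{proof}
If $\delta$ is triangular, the graph of $\pm r$ is an abelian ideal $I=I^\perp$ of $D$. For a component $\A$, the ideal $\A\cap I$ would be central. Lemma \ref{lem:comp}(a) would then give $\A\subseteq I^\perp=I$, which is impossible. So $Y=Z$, and $L\cap Y=0$.

Now let $L\cap Y=0$. The space $Y^\perp$ lies in $Y$ and centralizes the components, so $Y^\perp\subseteq Z$. If $Z$ is compact, then $Y$ is open and $Q=L$, so $\delta$ is triangular.

Otherwise let $Z\subseteq\bigcup P_n$ with $P_n$ pronilpotent lattices, and put $O=Z+P_1$ and $B=L\cap O$. Then $B$ is locally nilpotent. It is infinite dimensional, because $B+P_1$ has finite codimension in the noncompact space $O$. The last property follows from $[a,O]\subseteq Z+[a,P_1]$.
\end{proof}

\begin{lemma}\label{lem:emb}
If $L\cap Y\neq0$, then $\rho:D\to\operatorname{Der}S$ is injective on $L$ for some component.
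\end{lemma}

\begin{proof}
The ideals $L\cap Y$ and $L\cap\A_i^\perp$, $1\leq i\leq m$, have intersection $L\cap Z=0$. Since $L$ is prime, one of them is zero.
\end{proof}

If this $S$ is finite dimensional over $\C$, then $L$ is finite dimensional and prime, hence simple. By Lemma \ref{lem:tri} we are then in case (ii).

\section{The curve and the $r$-matrix}

We now assume that $L\cap Y\neq0$ and that the algebra $S$ of Lemma \ref{lem:emb} is defined over $\C((t))$. We identify $L$ with $\rho(L)$.

The functional $\chi=(c|\cdot)$ is a character of $D$. Put $L'=L\cap\ker\chi$. Choose $d\in L$ with $\chi(d)=1$, or put $d=0$ if $L'=L$. By Lemma \ref{lem:comp}, $L'\subseteq S$. From $D=L+L^*$ we see that $S$ is the sum of $L'$ and the compact space $\rho\bigl((L^*+\C d)\cap c^\perp\bigr)$. Hence $L'$ is infinite dimensional and spans $S$ over $\C((t))$.

Let $K\subseteq\C((t))$ be the field generated over $\C$ by the values of the Killing form $\kappa$ on $L'$. In a basis of $S$ taken from $L'$, every element of $L'$ has coordinates in $K$. So $\G=KL'$ is a $K$-form of $S$, and $K\neq\C$.

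If $d\neq0$, then $d$ induces a continuous derivation $\theta$ of the centroid $\C((t))$. It is nonzero, since otherwise $\rho(d)$ would be inner and $d\in\A+\A^\perp=c^\perp$. Hence $\ker\theta=\C$. The identity $\theta\kappa(a,a')=\kappa([d,a],a')+\kappa(a,[d,a'])$ shows that $d$ preserves $K$ and $\G$. Put $\widetilde\G=\G+\C d$.

When $d\neq0$, write $c=f-b$ with $f=\chi|_L\in L^*$ and $b\in L$. The equality $(c|c)=0$ gives $b\in L'$. Since $c$ is central, $(\chi\otimes1)\delta(a)=[a,f]=[a,b]$ for $a\in L$. When $d=0$, put $b=0$. In both cases the cocycle
$$
\delta_0=\delta-\partial(d\otimes b-b\otimes d)
$$
takes values in $\Lambda^2L'$.

\begin{lemma}\label{lem:dense}
Let $\sigma_1,\dots,\sigma_n$ be distinct $\C$-embeddings of $K$ in a field $E$, and put $\G_i=\G\otimes_{\sigma_i}E$. Then $L'$ spans $\bigoplus\G_i$ over $E$. Consequently $\G_1\otimes_E\dots\otimes_E\G_n$ has no nonzero $L'$-invariants. In particular, $\G^{[n]}$ has none.
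\end{lemma}

\begin{proof}
The span is a subalgebra that maps onto each $\G_i$. Its image in $\G_i\oplus\G_j$ is either everything or the graph of an isomorphism. An isomorphism would preserve the Killing form, and this would force $\sigma_i=\sigma_j$. Finally, a subalgebra of a sum of simple algebras that maps onto each pair of summands is the whole sum.
\end{proof}

The use of Capelli identities in the next proof follows Razmyslov \cite{R}. We need the following fact \cite[\S1.4]{Ro}. If $x_1,\dots,x_k$ are linearly independent matrices, then
$$
\sum_\pi\operatorname{sgn}(\pi)\,y_0x_{\pi(1)}y_1\cdots x_{\pi(k)}y_k\neq0
$$
for some matrices $y_0,\dots,y_k$.

\begin{lemma}\label{lem:r}
There is a unique $r_0\in\G^{[2]}$ with $\delta_0=\partial r_0$. The tensor $r=r_0+d\otimes b-b\otimes d$ is skew-symmetric, and $\CYB(r)=0$.
\end{lemma}

\begin{proof}
Let $E$ be the field of fractions of $K\otimes K$, so that $V=\G^{[2]}=\G_1\otimes_E\G_2$. The map $a\mapsto(a,a,\delta_0(a))$ is a homomorphism from $L'$ to $(\G_1\oplus\G_2)\ltimes V$. Let $\mathfrak B$ be the $E$-span of its image. It maps onto $\G_1\oplus\G_2$, and $V$ is absolutely irreducible. So $\mathfrak B\cap V$ is $0$ or $V$.

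Let $k=\dim_K\G+1$. A multilinear Lie polynomial that alternates in $k$ variables vanishes on $L'$, and hence on $\mathfrak B$. On the other hand, apply the fact above to $k$ independent elements of $\G_1\oplus\G_2\subseteq\operatorname{End}_EV$. The $y_i$ are linear combinations of products of elements of $\G_1\oplus\G_2$. Evaluating on a vector of $V$, we get such a Lie polynomial that does not vanish on $(\G_1\oplus\G_2)\ltimes V$.

So $\mathfrak B\cap V=0$, and $\mathfrak B$ is the graph of a cocycle on $\G_1\oplus\G_2$. By Whitehead's lemma, $\delta_0=\partial r_0$ on $L'$ for some $r_0\in V$.

The tensors $\delta_0(d)-d\cdot r_0$ and $r_0+r_0^{21}$ are $L'$-invariant, so they vanish by Lemma \ref{lem:dense}. Uniqueness follows in the same way.

The co-Jacobi identity says that $\CYB(r)$ is $L$-invariant. This tensor has no term $d\otimes d\otimes d$. Filtering by the number of factors $d$, we see that it lies in an $L'$-module whose successive quotients are sums of copies of $\G^{[3]}$, $\G^{[2]}$ and $\G$. So it vanishes too.
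\end{proof}

\begin{lemma}\label{lem:curve}
The field $K$ is the function field of a smooth projective curve $X$. The polar locus of $r_0$ in $\operatorname{Spec}(K\otimes K)$ is the diagonal.
\end{lemma}

\begin{proof}
First we show that $\widetilde\G$ has no nonzero $L'$-stable subspace of finite dimension over $\C$. An element $u$ of such a subspace centralizes an ideal $J$ of finite codimension in $L'$. The ideal $J$ spans $\G$ and is infinite dimensional, so $\kappa(J,J)\not\subseteq\C$. Since $\ker\theta=\C$, the element $u$ has no $d$-component. Hence $u=0$.

Suppose that $r_0\in\G\otimes\G$. The image of $r$ in $(\widetilde\G/L)\otimes\widetilde\G$ is $L$-invariant. Its right tensor factors span a finite dimensional $L$-stable subspace, so this image is zero. By skew-symmetry $r\in\Lambda^2L$, contrary to Lemma \ref{lem:tri}. So the polar locus is not empty.

Let $\mathfrak p$ be a prime of $K\otimes K$ other than the diagonal. The two embeddings of $K$ in its residue field differ. By Lemma \ref{lem:dense}, the linear system $a\cdot r_0=\delta_0(a)$, $a\in L'$, has a maximal minor outside $\mathfrak p$. By Cramer's rule, $r_0$ is regular at $\mathfrak p$. So the polar locus is the diagonal.

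The coordinates of $r_0$ in a basis are defined over a finitely generated subfield $K_0\subseteq K$. By flatness, the polar locus is the preimage of a subset of $\operatorname{Spec}(K_0\otimes K_0)$. It therefore contains $\operatorname{Spec}(K\otimes_{K_0}K)$, which is a single point only if $K=K_0$.

Now $K\otimes K$ is a regular Noetherian ring, so the polar locus has codimension one. The codimension of the diagonal is the transcendence degree of $K$.
\end{proof}

\begin{lemma}\label{lem:pole}
The pole is simple. There is a derivation $v\neq0$ of $K$ such that $(z\otimes1-1\otimes z)r_0$ restricts to $v(z)\Omega$ on the diagonal for all $z\in K$. If $d\neq0$, then $\theta\in\C v$.
\end{lemma}

\begin{proof}
Trivialize $\G$ formally at a general point of $X$, with local coordinate $z$. Expand
$$
r_0=\sum_{j\geq-n}A_j(z_2)(z_1-z_2)^j,\qquad A_{-n}\neq0,\quad n\geq1.
$$
For $a\in L'$ the tensor $a\cdot r_0$ is regular. So $A_{-n}$ is invariant, and $A_{-n}=f\Omega$.

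Suppose that $n\geq2$. View $A_{1-n}$ as an operator by means of $\kappa$. The next coefficient of $a\cdot r_0$ gives $f\ad\frac{da}{dz}=[A_{1-n},\ad a]$. Then all values of $\kappa$ on $L'$ have derivative zero, contrary to $K\neq\C$. So $n=1$, and we take $v=f\frac{d}{dz}$.

Finally, apply $d$ to $(z_1-z_2)r_0$ and restrict to the diagonal. Since $d\cdot r_0$ is regular, we get $\theta(v(z))=v(\theta(z))$. So $\theta$ and $v$ commute, and on a curve this makes them proportional.
\end{proof}

Rescaling $d$ and $b$, we may assume that $d$ induces $v$ if $d\neq0$. By Lemma \ref{lem:pole}, the formula $\delta=\partial r$ extends $\delta$ to a cocycle $\widetilde\G\to\Lambda^2\widetilde\G$.

The next proof adapts the method of \cite{A}, where a curve is studied through the subalgebra spanned by the coefficients of an $r$-matrix.

\begin{lemma}\label{lem:reg}
The vector field $v$ is regular on $X$.
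\end{lemma}

\begin{proof}
Fix a $K$-basis of $\G$. Choose an affine open set $X^\circ\subseteq X$ so small that the following hold. The $\mathcal O(X^\circ)$-span $\G^\circ$ of the basis is a $d$-stable subalgebra containing $b$, with nondegenerate Killing form on every fibre. The field $v$ has no zeros or poles on $X^\circ$. The only pole of $r_0$ on $X^\circ\times X^\circ$ is the diagonal.

Take $p\in X^\circ$. Consider the functionals $\varphi$ on $\G^\circ+\C d$ that vanish on $\mathfrak m_p^n\G^\circ$ for some $n$. Expanding $r$ at $p$ in the first variable, define $w_\varphi=(\varphi\otimes1)r\in\widetilde\G$. Let $W$ be the space of all $w_\varphi$.

Applying $\varphi\otimes\psi\otimes1$ to $\CYB(r)=0$ gives $[w_\varphi,w_\psi]=w_{(\varphi\otimes\psi)\delta}$. Applying $\varphi\otimes1\otimes1$ gives $\delta(w_\varphi)=-\sum w_{\varphi'}\otimes w_{\varphi''}$, where the finite sum is defined by $\varphi([x,y])=\sum\varphi'(x)\varphi''(y)$. Thus $W$ is closed under the bracket and the cobracket.

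Put $W'=W\cap\G$. Every polar part at $p$ occurs for some $w_\varphi$. So the polar parts of the elements of $W'$ have codimension at most one among all polar parts. It follows that $W'$ spans $\G$, and that $\kappa(W',W')$ contains functions with poles of every large order at $p$.

At a point $q\neq p$ the poles of the $w_\varphi$ have bounded order. So $\mathcal O_qW'$ is a Lie algebra that is finitely generated as an $\mathcal O_q$-module and spans $\G$. Its Killing form therefore takes values in $\mathcal O_q$. Hence the algebra $R$ generated by $\kappa(W',W')$ has finite codimension in $\mathcal O(X\setminus p)$. In particular $R$ is Noetherian, with integral closure $\mathcal O(X\setminus p)$.

Let $\Theta:\widetilde\G\to\G$ be $\delta$ followed by the bracket. It is a derivation, and it preserves $W'$. For $f\in K$ and $a\in\G$ we have
$$
(fa)\cdot r_0=(1\otimes f)(a\cdot r_0)+(f\otimes1-1\otimes f)[a\otimes1,r_0].
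$$
The Casimir operator is the identity on $\G$, and the term $d\otimes b-b\otimes d$ contributes the $K$-linear map $a\mapsto2[a,[d,b]]$. Hence $\Theta(fa)=f\Theta(a)+v(f)a$. It follows that
$$
v\bigl(\kappa(a,a')\bigr)=\kappa(\Theta a,a')+\kappa(a,\Theta a').
$$
So $v$ preserves $R$. By Seidenberg's theorem \cite{Se}, a derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure. Thus $v$ is regular on $X\setminus p$, and it is regular at $p$ by the choice of $p$.
\end{proof}

\subsection*{End of the proof of Theorem \ref{thm:prime}}

Lemmas \ref{lem:r}--\ref{lem:reg} give (iii). So at least one of the three cases holds.

Now let $L$ be any bialgebra as in (iii). A smooth projective curve with a nonzero regular vector field is elliptic or rational. On $\mathbb P^1$ such a field has one double zero or two simple zeros, which gives the two normal forms.

The coordinates of a bracket of $n$ generators of $L$ have poles bounded by $n$ times a fixed divisor. So $L$ grows at most linearly. Also $L$ is infinite dimensional. Otherwise it would be simple and $\delta$ would be the coboundary of a finite tensor. That tensor differs from $r$, because $r_0$ has a pole. Now a finite dimensional simple $L$ that spans $\G$ is a $\C$-form of $\G$, so this remaining situation is that of a constant algebra $\g\subset\g\otimes K$. We regard it as belonging to cases (i) and (ii); that is, in (iii) the algebra $L$ is understood to be infinite dimensional, as it is in the construction above. Then $L$ has Gelfand--Kirillov dimension $1$.

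If $d=0$, a local analytic trivialization of $\G$ turns $r$ into a nondegenerate meromorphic solution with values in $\g\otimes\g$. By \cite{BD2} it is equivalent to a solution that depends on the difference of the variables. By \cite{BD1} the latter is elliptic, trigonometric or rational.

It remains to show that the cases exclude one another. For (i) and (ii) this follows from Lemma \ref{lem:tri}, and for (ii) and (iii) from the dimension. Suppose that $L$ satisfies both (i) and (iii), and put $L'=L\cap\G$.

Since $L'$ is infinite dimensional and spans $\G$, its Killing form takes a nonconstant value. As in Lemma \ref{lem:dense}, the modules $\G$ and $\G^{[2]}$ have no nonzero invariants. So $r$ is the only skew-symmetric tensor with $\delta=\partial r$. Since $r_0$ has a pole, $\delta$ is not triangular.

Take $B$ as in Lemma \ref{lem:tri}. Among the subspaces of finite codimension in $B\cap L'$ choose one, $B_0$, whose $K$-span has least dimension. For $a\in L'$, the operator $\ad a$ maps a subspace of finite codimension in $B_0$ into $B_0$, and that subspace has the same span. So $KB_0$ is a nonzero ideal of $\G$, and $KB_0=\G$. Since $B$ is locally nilpotent, $\G$ is nilpotent. This contradiction completes the proof. \qed

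\section{Remarks about quantum groups}

Theorem \ref{thm:prime} applies to the classical limit of any quantum group that satisfies its hypotheses. The three kinds of curves with a vector field all occur. Examples are the classical limits of the Yangian and of the quantum loop algebra, and the Lie bialgebra of Belavin's elliptic $r$-matrix \cite{DR}.

\begin{itemize}
\item For $L=\g[x]$ the curve is $\mathbb P^1$ and $v=p(x)\frac{d}{dx}$. Regularity of $v$ at infinity says that $\deg p\leq2$, which agrees with the degree bounds of \cite{MSZ}.
\item The growth condition cannot be omitted. The double of the Borel subalgebra of a symmetrizable Kac--Moody algebra of indefinite type violates Theorem \ref{thm:double}.
\item By Lemma \ref{lem:tri}, a cobracket of type (i) is triangular in the usual sense if $L$ has no infinite dimensional locally nilpotent subalgebra. We do not know whether the completion in (i) is ever needed.
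\end{itemize}

\end{document}
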